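\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\FQ}{\chi_F}
\newcommand{\ZZ}{\mathbb{Z}}
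\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[A gap in the growth of quotient orders]{A gap in the growth of quotient orders of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of orders up to $x$ of finite quotients of a finitely presented group either exceeds a fixed positive power of $x$ for arbitrarily large $x$, or is at most $x^{C\log\log\log x/\log\log x}$. The power of $\log\log x$ is best possible. For finitely generated groups there is no such gap, and every subpolynomial growth type occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the coarsest invariants of a group $G$ is the set $\FQ(G)$ of orders of its finite quotients. The size of this set nevertheless detects infinite quotients of $G$. Write
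$$Q_G(x)=|\FQ(G)\cap[1,x]|.$$
Following work of Young~\cite{Young} on triangle groups, Conder, Verret and Young~\cite{CVY} showed that, for finitely generated $G$, the ratio $Q_G(x)/x$ tends to $0$, $1/2$ or $1$, and that the limit is positive exactly when $G$ has an infinite cyclic or infinite dihedral quotient. They asked which growth types the function $Q_G$ can have.

The closest earlier result is due to Larsen~\cite[Theorem~0.3]{Larsen}. Suppose that a finitely generated group $G$ has an infinite quotient that is linear over $\CC$, and let $n$ be the least dimension of a complex linear algebraic group containing such a quotient. Then $\limsup \log Q_G(x)/\log x=1/n$. If $G$ has no such quotient, then Larsen's theorem gives $Q_G(x)=x^{o(1)}$, with no rate.

In this paper, we study this second case. We find that the answer depends on whether $G$ is finitely presented. Our main result is the following gap theorem, in which part (\ref{Poly}) is Larsen's and part (\ref{Gap}) is new.

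\begin{maintheorem}\label{Theo:A}
Let $G$ be a finitely presented group.
\begin{enumerate}
\item If $G$ has an infinite complex linear quotient, then $\limsup \log Q_G(x)/\log x$ is the reciprocal of a positive integer. \label{Poly}
\item Otherwise, there is a constant $C$ such that, for all large $x$, \label{Gap}
$$Q_G(x)\leq x^{C\log\log\log x/\log\log x}.$$
\end{enumerate}
\end{maintheorem}

For example, a finitely presented group that has $x^{1/\sqrt{\log\log x}}$ quotient orders up to $x$, for arbitrarily large $x$, must have a complex representation with infinite image. Our second result shows that the power of $\log\log x$ in Theorem~\ref{Theo:A} cannot be improved.

\begin{maintheorem}\label{Theo:B}
For every $\varepsilon>0$, there is a finitely presented group $G$ with Kazhdan's property {\rm (T)} and no infinite complex linear quotient such that, for all large $x$,
$$Q_G(x)\geq x^{1/(\log\log x)^{1+\varepsilon}}.$$
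\end{maintheorem}

Without finite presentation, the gap disappears.

\begin{maintheorem}\label{Theo:C}
Let $f$ and $g$ be functions from $[1,\infty)$ to $[1,\infty)$ that tend to infinity.
\begin{enumerate}
\item If $f(x)=x^{o(1)}$, then there is a finitely generated group $G$ with $Q_G(x)\leq f(x)$ for all $x$, and $Q_G(x)>f(x)/2$ for arbitrarily large $x$. \label{AllTypes}
\item If $g$ is nondecreasing and $g(2u)/g(u)$ is bounded, then there is a finitely generated group $G$ with $\log Q_G(x)\asymp \log x/g(\log\log x)$ as $x\to\infty$. \label{StrictTypes}
\end{enumerate}
\end{maintheorem}

As in~\cite{LubSegal}, we understand a growth type as an upper bound that always holds and is attained infinitely often. In this sense, Theorem~\ref{Theo:C} and Larsen's theorem answer the question of Conder, Verret and Young, up to factors $x^{o(1)}$ in the polynomial range.

To prove Theorem~\ref{Theo:A}, we factor the order of a quotient along a chief series, as Larsen does. The main point is that only $(a+1)^{Ca}$ primes $p$ can contribute a factor $p^a$ in an essential way. For factors of Lie type, this comes from the arithmetic Nullstellensatz, applied to a polynomial built from Jordan's theorem. For abelian factors, it comes from a bound on representation growth and a bound on torsion in cohomology. Effective Nullstellens\"atze have been used before to control exceptional primes, for instance by Koiran~\cite{Koiran} and, for representations of random groups, by Kozma and Lubotzky~\cite{KozmaLubotzky}. See also~\cite{ElliottSchost} on primes of bad reduction. Our proof depends on the classification of finite simple groups.

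Theorem~\ref{Theo:A} is proved in Section~\ref{sec:main}, and Theorems~\ref{Theo:B} and~\ref{Theo:C} in Section~\ref{sec:examples}.

\section{Preliminaries}

Throughout, $c$ denotes a positive absolute constant, and $C$ a constant that may depend on the presentation under discussion. Their values may change from one occurrence to the next.

\subsection{Number Theory}

We need an upper and a lower bound for sets of products. The first is an instance of Rankin's method.

\begin{lemma}\label{lem:Rankin}
Let $\cS$ be a set of integers greater than $1$, and let $B>0$. Suppose that $\sum_{s\in\cS}s^{-\sigma}\leq\sigma^{-B/\sigma}$ whenever $0<\sigma\leq 1/2$. Then, for large $x$, at most $x^{3B\log\log\log x/\log\log x}$ integers up to $x$ are products of elements of $\cS$.
\end{lemma}
\begin{proof}
Since $1-s^{-\sigma}\geq 1-2^{-\sigma}\geq\sigma/2$, the number of such integers is at most
$$x^\sigma\prod_{s\in\cS}(1-s^{-\sigma})^{-1}\leq x^\sigma\exp\left(\frac{2}{\sigma}\,\sigma^{-B/\sigma}\right).$$
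Take $\sigma=2B\log\log\log x/\log\log x$. For large $x$ we have $\sigma^{-B/\sigma}\leq\sqrt{\log x}$, so the last factor is $x^{o(\sigma)}$.
\end{proof}

\begin{lemma}\label{lem:products}
Let $x$ be large and let $1\leq D\leq\sqrt{\log x}$. For each prime $p$ with $\log x<p\leq(\log x)^2$, let $s_p\leq p^D$ be a positive multiple of $p$. Then at least $x^{1/(4D)}$ integers up to $x$ have the form $\prod_{p\in I}s_p$, with $I$ a set of such primes.
\end{lemma}
\begin{proof}
Let $P=(\log x)^2$, let $k=\lfloor\log x/(D\log P)\rfloor$, let $v=\lfloor 2\log x\rfloor$, and let $u$ be the number of primes in the given range. The Prime Number Theorem gives $u/v\geq P^{1/3}$. Every set $I$ of size $k$ yields a product that is at most $x$. This product has at most $v$ prime divisors, among them the members of $I$, so it arises from at most $\binom vk$ such sets. The number of distinct products is therefore at least $\binom uk/\binom vk\geq(u/v)^k\geq P^{k/3}\geq x^{1/(4D)}$.
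\end{proof}

The \emph{height} of a nonzero integer polynomial is the logarithm of the largest absolute value of a coefficient. We use the following consequence of~\cite[Theorem~2]{DKS}. It is important that the bound is linear in the degree and height of $g$.

\begin{theorem}[D'Andrea, Krick and Sombra]\label{theo:NSS}
Let $f_1,\ldots,f_s\in\ZZ[X_1,\ldots,X_N]$ be nonconstant, of degree at most $\ell$ and height at most $h$. Let $g$ be an integer polynomial of degree at most $d_0$, where $d_0\geq1$, and height at most $h_0$, that vanishes at all their common complex zeros. Then the ideal $(f_1,\ldots,f_s)$ of $\ZZ[X_1,\ldots,X_N]$ contains $\alpha g^\mu$, for some $\mu\geq 0$ and some nonzero integer $\alpha$ with
$$\log|\alpha|\leq c\,\ell^{N+1}\bigl(h_0+Nd_0(h+\log(N+s))\bigr).$$
\end{theorem}

\subsection{Group Theory}

We write $\C_p$ for the cyclic group of order $p$, and $\M(H)$ for the Schur multiplier of a finite group $H$. The next statement combines Jordan's theorem and its modular analogue~\cite{LarsenPink} with a weak form of Collins's bounds~\cite{CollinsJordan,CollinsModular}. (For $\PGL_n(\CC)$, pass to the preimage in $\mathrm{SL}_n(\CC)$.)

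\begin{theorem}\label{theo:Jordan}
There is a positive integer $c_0$ such that the following hold with $J(n)=(n+1)^{c_0n}$.
\begin{enumerate}
\item Every finite subgroup of $\PGL_n(\CC)$ has an abelian normal subgroup of index at most $J(n)$. \label{Jordan0}
\item Every subgroup of $\GL_n(\FF_p)$ has a normal subgroup of index at most $J(n)$ whose nonabelian composition factors are all of Lie type in characteristic $p$. \label{Jordanp}
\end{enumerate}
\end{theorem}

The following lemma rests on the standard description of primitive linear groups, as found for example in~\cite{CollinsPrimitive}.

\begin{lemma}\label{lem:primitive}
Let $m\geq2$, let $L$ be a finite primitive subgroup of $\GL_m(\CC)$ with centre $Z$, and let $\overline L=L/Z$. Then $\overline L$ has a perfect normal subgroup $A$ with trivial centre such that $\Aut(A)$ embeds in $\Sym(2m)$, $|\M(A)|\leq m$ and $|\overline L:A|\leq\exp(c\log^2m)$.
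\end{lemma}
\begin{proof}
Let $F$ and $F^*$ be the Fitting and generalised Fitting subgroups of $L$. By primitivity, normal subgroups of $L$ act homogeneously, so abelian normal subgroups lie in $Z$. Hence $F$ has class at most $2$ and centre $Z$, and
$$F^*/Z=F/Z\times S_1\times\cdots\times S_u$$
with each $S_i$ nonabelian simple. An irreducible constituent of $F^*$ is faithful and is a tensor product. Thus $m\geq em_1\cdots m_u$, where $e^2=|F:Z|$ and $m_i\geq2$ is the degree of a nontrivial projective representation of $S_i$. In particular, $2^u\leq m$.

The centraliser of $F^*$ is $Z$, so the kernel of the action of $\overline L$ on $F^*/Z$ embeds in $\Hom(F/Z,Z)$. Therefore
$$|\overline L|\leq e^2\,|\Aut(F/Z)|\,u!\prod_i|\Aut(S_i)|\leq\exp(c\log^2m)\prod_i|\Aut(S_i)|.$$
Let $A$ be the product of those $S_i$ that are alternating of degree $t_i\geq9$. For these, $|\Aut(S_i):S_i|=|\M(S_i)|=2$ and $t_i\leq m_i+1$. So $|\M(A)|\leq m$, and $\Aut(A)$ embeds in the symmetric group of degree $\sum t_i\leq2m$. For the other $S_i$, the bounds of Landazuri and Seitz~\cite{LandazuriSeitz} give $\log|\Aut(S_i)|\leq c\log^2m_i$. The bound on $|\overline L:A|$ follows.
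\end{proof}

The next lemma finds an affine quotient in a group with few composition factors of order $p$. It plays the role that quotients $\C_p\rtimes H$ play in~\cite{CVY}.

\begin{lemma}\label{lem:affine}
Let $H$ be a finite group in which $\C_p$ occurs exactly $a\geq1$ times as a composition factor, where $p>J(a)$. Suppose that no nonabelian composition factor $S$ of $H$ is of Lie type in characteristic $p$ or has $|\M(S)|$ divisible by $p$. Then $H$ has a quotient $V\rtimes L$, where $|L|$ is coprime to $p$ and $V$ is an irreducible $\FF_pL$-module of dimension at most $a$.
\end{lemma}
\begin{proof}
Fix a chief series of $H$, and factor out everything below the highest factor that is a $p$-group. We may then assume that $H$ has a minimal normal $p$-subgroup $V$, of rank at most $a$, such that $\C_p$ is not a composition factor of $H/V$. Let $Y$ be the centraliser of $V$ in $H$.

Every composition factor $S$ of $Y/V$ satisfies $H^1(S,\FF_p)=H^2(S,\FF_p)=0$. By induction and the inflation-restriction sequence, so does $Y/V$. Hence $Y=V\times D$, where $D$ has no quotient of order $p$. It follows that $D=O^p(Y)$ is normal in $H$, and $H/D$ is an extension of $V$ by the irreducible subgroup $L=H/Y$ of $\GL(V)$. By Theorem~\ref{theo:Jordan}(\ref{Jordanp}) and our hypotheses, $L$ has a soluble normal subgroup of index less than $p$. As $\C_p$ is not a composition factor of $L$, the order of $L$ is coprime to $p$. The extension splits by the Schur--Zassenhaus Theorem.
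\end{proof}

\begin{definition}
A group $G$ \emph{has the FLQ property} (for ``finite linear quotients'') if every homomorphism $G\to\GL_n(\CC)$, for every $n$, has finite image.
\end{definition}

Inducing representations shows that this property passes to subgroups of finite index. It also forces homomorphisms to $\PGL_n(\CC)$ and to complex affine groups to have finite image, since these groups are linear.

\section{Main results for finitely presented groups}\label{sec:main}

In this section, $G$ is a finitely presented group with the FLQ property. Fix a presentation with at most $d$ generators and at most $d$ relators, each of length at most $\ell$, where $\ell\geq2$.

The group $G$ has at most $k^{dk}$ subgroups of index $k$. By the Reidemeister--Schreier method, such a subgroup $K$ has a presentation with at most $dk$ generators and at most $dk$ relators, again of length at most $\ell$. The group $K/K'$ is finite, and its order divides a nonzero maximal minor of the relation matrix. Hadamard's inequality gives
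\begin{equation}\label{eq:abelianisation}
|K/K'|\leq\ell^{dk}.
\end{equation}

We first bound the number of characteristics in which $K$ has a representation that violates Jordan's theorem.

\begin{lemma}\label{lem:LiePrimes}
Let $K$ have index $k$ in $G$, and let $n\geq2$. There are at most $C^{kn^2}$ primes $p$ for which some homomorphism $K\to\PGL_n(\Fbar_p)$ has an image with no abelian normal subgroup of index at most $J(n)$.
\end{lemma}
\begin{proof}
Write $J=J(n)$. To the $i$th generator of $K$ and its inverse, assign $n\times n$ matrices of variables $A_i$ and $B_i$. This uses $N\leq2dkn^2$ variables. Each word $w$ in the generators now gives a matrix of integer polynomials. Let $\Sigma(w)$ consist of its off-diagonal entries and the differences $w_{11}-w_{jj}$, omitting zero polynomials. These vanish exactly when the matrix is scalar. If $w$ has length $t$, they have degree $t$, and the absolute values of the coefficients of each sum to at most $2n^t$.

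Consider the system formed by the entries of $A_iB_i-I$ for all $i$, and by $\Sigma(w)$ for all relators $w$ of $K$. It has at most $2dkn^2$ polynomials, of degree at most $\ell$ and height at most $\log(2n^\ell)$. Over any field, a zero of the system defines a homomorphism from $K$ to $\PGL_n$, and every homomorphism arises in this way. Let $V_1,\ldots,V_m$ be the irreducible components of the set of complex zeros. B\'ezout's inequality gives $m\leq(\ell+1)^N$.

Let $K_0$ be a normal subgroup of $K$ of index at most $J$. It is generated by at most $dkJ$ words of length at most $2J$. Let $\Sigma(K_0)$ be the union of the sets $\Sigma(w)$, as $w$ runs over the commutators of pairs of these words. A zero of our system annihilates $\Sigma(K_0)$ if and only if the corresponding image of $K_0$ is abelian. By the FLQ property and Theorem~\ref{theo:Jordan}(\ref{Jordan0}), every complex zero annihilates some $\Sigma(K_0)$. There are only finitely many choices for $K_0$. By irreducibility, for each $j$ there is therefore one choice $K_j$ such that $\Sigma(K_j)$ vanishes on all of $V_j$.

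Let $g_j$ be a linear combination of the members of $\Sigma(K_j)$ with coefficients in $\{1,\ldots,2m\}$, and let $g=g_1\cdots g_m$. Then $g$ vanishes at every complex zero of the system. Its degree is at most $8Jm$, and its height is at most
$$m\log\bigl(2m\cdot(dkJ)^2n^2\cdot2n^{8J}\bigr).$$
Both quantities are at most $C^{kn^2}$.

Now let $\cP$ be a nonempty finite set of primes as in the statement, all greater than $2m$. For $p\in\cP$, let $z_p$ be a zero over $\Fbar_p$ that defines a homomorphism as in the statement. For each $j$, some member of $\Sigma(K_j)$ is nonzero at $z_p$. If we choose the coefficients independently and uniformly at random, it follows that $g_j(z_p)=0$ with probability at most $1/(2m)$. So $g(z_p)\neq0$ with probability at least $1/2$, and we can fix the coefficients so that $g(z_p)\neq0$ for at least half of the primes in $\cP$.

By Theorem~\ref{theo:NSS}, the ideal of the system contains $\alpha g^\mu$, where $\alpha\neq0$ and $\log|\alpha|\leq C^{kn^2}$. Evaluating at $z_p$ shows that $p$ divides $\alpha$ whenever $g(z_p)\neq0$. Hence $|\cP|\leq2\log|\alpha|/\log2$. Adding the primes up to $2m$ completes the proof.
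\end{proof}

For abelian chief factors of rank $n$, a bound exponential in $n^2$ would be too weak. We use the following bound on representation growth instead.

\begin{lemma}\label{lem:reps}
Up to equivalence, $G$ has at most $(n+1)^{Cn}$ irreducible complex representations of degree at most $n$.
\end{lemma}
\begin{proof}
Such a representation has finite image, so it is induced from a primitive representation $\tau$ of degree $m$ of a subgroup $K$ of index $k$, where $km\leq n$. There are at most $(n+1)^{Cn}$ choices for $m$ and $K$, so we fix them and count the choices for $\tau$. If $m=1$, then (\ref{eq:abelianisation}) suffices.

Suppose that $m\geq2$. Apply Lemma~\ref{lem:primitive} to $L=\tau(K)$, and let $b=\exp(c\log^2m)$ be the resulting bound on $|\overline L:A|$. Let $N$, $N_1$ and $N_2$ be the kernels of the maps from $K$ to $\overline L$, to $\overline L/A$ and to $\Aut(A)$. Since $A$ has trivial centre, $N=N_1\cap N_2$. There are at most $\exp(c\log^3b)$ groups of order at most $b$, by~\cite{Pyber}, so there are at most $\exp(c\log^3b)\,b^{dk}\leq C^n$ choices for $N_1$. As $N_2$ is the kernel of a homomorphism to $\Sym(2m)$, there are at most $((2m)!)^{dk}\leq(2n)^{2dn}$ choices for it. We may therefore fix $N$.

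Since $\tau(N)$ consists of scalars, $\tau$ factors through $\widetilde L=K/[K,N]$, which is a central extension of $\overline L$. Thus
$$|\widetilde L|=|K/K'|\,|\widetilde L'|\leq|K/K'|\,|\overline L|\,|\M(\overline L)|.$$
We have $|\overline L|\leq b\,(2m)!$. Since $A$ is perfect, the Hochschild--Serre spectral sequence gives $|\M(\overline L)|\leq|\M(A)|\,|\M(\overline L/A)|$. Green's bound~\cite{Green}, applied to Sylow subgroups, gives $|\M(\overline L/A)|\leq\exp(c\log^2b)$. Together with (\ref{eq:abelianisation}), this shows that $|\widetilde L|\leq(n+1)^{Cn}$, and this bounds the number of choices for $\tau$.
\end{proof}

\begin{lemma}\label{lem:AffinePrimes}
There are at most $(n+1)^{Cn}$ primes $p$ for which $G$ has a quotient $V\rtimes L$, where $L$ is finite of order coprime to $p$ and $V$ is an irreducible $\FF_pL$-module of dimension at most $n$.
\end{lemma}
\begin{proof}
Let $\partial_0$ be the column over $\ZZ G$ with entries $g_i-1$, where the $g_i$ are the generators of $G$. Let $\partial_1$ be the matrix of Fox derivatives of the relators. For every $G$-module $W$, these matrices act on columns with entries in $W$, and $H^1(G,W)=\ker\partial_1/\operatorname{im}\partial_0$. Put
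$$\Delta=\partial_0\partial_0^*+\partial_1^*\partial_1,$$
where $*$ transposes a matrix and inverts group elements.

Let $\rho$ be an irreducible complex representation of $G$ of degree at most $n$. It has finite image, so we may take it to be unitary, and then $\ker\rho(\Delta)\cong H^1(G,\rho)$. Every finite-dimensional complex affine action of $G$ has finite image and hence a fixed point, so $H^1(G,\rho)=0$. Thus $\det\rho(\Delta)\neq0$. Each eigenvalue of $\rho(\Delta)$ has absolute value at most $C$. It is also an algebraic integer, being an eigenvalue of the integer matrix by which $\Delta$ acts in the regular representation of $\rho(G)$.

Let $\Pi$ be the product of the numbers $\det\rho(\Delta)$, over all such $\rho$ up to equivalence. Galois conjugation permutes the factors, so $\Pi$ is a nonzero rational integer. By Lemma~\ref{lem:reps}, $\log|\Pi|\leq(n+1)^{Cn}$. It remains to show that every prime $p$ as in the statement divides $\Pi$.

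The first coordinate of the surjection $G\to V\rtimes L$ is a cocycle. It is not a coboundary, because it is nonzero on the kernel of $G\to L$. Hence $H^1(G,W)\neq0$ for some irreducible summand $W$ of $V\otimes\Fbar_p$. Since $\Delta$ maps $\ker\partial_1$ into $\operatorname{im}\partial_0$, which has smaller dimension, $\Delta$ is singular over $W$. As $|L|$ is coprime to $p$, the module $W$ is the reduction of an irreducible representation $\rho$ of $L$ in characteristic $0$, at a prime $\mathfrak p$ above $p$. So $\mathfrak p$ divides $\det\rho(\Delta)$, and $p$ divides $\Pi$.
\end{proof}

For a nonabelian finite simple group $S$, let $p(S)$ be the largest characteristic in which $S$ is of Lie type, or $2$ if there is none. If $S$ is of Lie type in a characteristic $p>7$, then $p(S)=p$. Let $\pi(S)$ consist of $p(S)$ and the prime divisors of $|\M(S)|$.

\begin{theorem}\label{theo:primes}
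There are sets of primes $\cP_1,\cP_2,\ldots$, with $|\cP_a|\leq(a+1)^{Ca}$, such that the following hold for every finite quotient $H$ of $G$.
\begin{enumerate}
\item If $S^t$ is a nonabelian chief factor of $H$, $p=p(S)$, and $p^a$ is the $p$-part of $|S|^t$, then $p\in\cP_a$. \label{NonabelianFactor}
\item If $\C_p$ occurs exactly $a\geq1$ times as a composition factor of $H$, then either $p\in\cP_a$, or $p\in\pi(S)$ for some nonabelian composition factor $S$ of $H$. \label{AbelianFactor}
\end{enumerate}
\end{theorem}
\begin{proof}
Put into $\cP_a$ all primes up to $\max\{7,J(a)\}$, and the primes given by Lemma~\ref{lem:AffinePrimes} with $n=a$. Then (\ref{AbelianFactor}) holds by Lemma~\ref{lem:affine}.

For (\ref{NonabelianFactor}), we may assume that $p>7$. Then $S$ is of Lie type over a field of order $p^f$, and comes from an adjoint simple algebraic group of some rank $r$. There are at least $r^2/2$ positive roots, so $a\geq tfr^2/2$. The group of inner-diagonal automorphisms of $S$ has index at most $6f$ in $\Aut(S)$. It embeds in $\PGL_n(\Fbar_p)$ for some $n$ with $2\leq n\leq31r$, using the natural module for classical types and the adjoint module otherwise.

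The stabiliser in $G$ of one simple factor of $S^t$ has index $t$, and its image in $\Aut(S)$ contains $S$. So $G$ has a subgroup $K$ of index $k\leq6ft$ with a homomorphism to $\PGL_n(\Fbar_p)$ whose image is almost simple with socle $S$. This image has order at least $p$ and no nontrivial abelian normal subgroup. Hence either $p\leq J(n)$, or $p$ is counted by Lemma~\ref{lem:LiePrimes}. Since $kn^2\leq ca$, the number of primes that we need to add to $\cP_a$ is at most
\[
\sum_{kn^2\leq ca}k^{dk}\left(J(n)+C^{kn^2}\right)\leq(a+1)^{Ca}.\qedhere
\]
\end{proof}

We are now ready to count orders.

\medskip

\noindent\emph{Proof of Theorem~\ref{Theo:A}.}
Part (\ref{Poly}) is~\cite[Theorem~0.3]{Larsen}, so let $G$ have the FLQ property. Let $\cS$ consist of the integers $p^a$ with $p\in\cP_a$, together with the integers $|S|^tu$, where $S^t$ is a nonabelian chief factor of a finite quotient of $G$ and all prime divisors of $u$ lie in $\pi(S)$. By Theorem~\ref{theo:primes}(\ref{AbelianFactor}), every member of $\FQ(G)$ is a product of elements of $\cS$. We check the hypothesis of Lemma~\ref{lem:Rankin}.

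Let $0<\sigma\leq1/2$. Given $p$ and $a$, the orders of the simple groups show that there are at most $ca^3$ pairs $(S,t)$ such that $p(S)=p$ and the $p$-part of $|S|^t$ is $p^a$. Each of them has $|\M(S)|\leq ca$, and hence $|\pi(S)|\leq c\log(a+1)$. The sum of $u^{-\sigma}$ over the admissible $u$ is at most $(2/\sigma)^{|\pi(S)|}$. By Theorem~\ref{theo:primes}(\ref{NonabelianFactor}), it follows that
$$\sum_{s\in\cS}s^{-\sigma}\leq\sum_{a\geq1}(a+1)^{b}\sum_{p\in\cP_a}p^{-a\sigma},\qquad\text{where }b=c\log(1/\sigma)\geq1.$$
Since $|\cP_a|\leq(a+1)^{Ca}$, the terms with $a\leq2/\sigma$ contribute at most
$$(2/\sigma)(3/\sigma)^{b+2C/\sigma}.$$
If $a>2/\sigma$, then the sum of $p^{-a\sigma}$ over all primes is at most $2^{-a\sigma}\sum_p(2/p)^2\leq2^{1-a\sigma}$. So the remaining terms contribute at most
$$2\sum_{a\geq1}(a+1)^b2^{-a\sigma}\leq(cb/\sigma)^{b+1}.$$
The total is at most $\sigma^{-B/\sigma}$ for a constant $B$ that depends only on the presentation, and the result follows from Lemma~\ref{lem:Rankin}. \qed

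\medskip

Simple quotients of bounded rank of finitely presented groups were studied in~\cite{BELS}. Lemma~\ref{lem:LiePrimes} gives a bound that covers all ranks at once.

\begin{corollary}\label{cor:simple}
For $x\geq2$, a finitely presented group with the FLQ property has at most $\exp(C\sqrt{\log x})$ pairwise nonisomorphic simple quotients of order at most $x$.
\end{corollary}
\begin{proof}
There are finitely many cyclic quotients. Apart from $O(\log^2x)$ groups, the other simple quotients are of Lie type in a characteristic $p>7$. For a given rank $r$, we have $p^{r^2/2}\leq x$. Also, as in the proof of Theorem~\ref{theo:primes}, Lemma~\ref{lem:LiePrimes} with $K=G$ leaves at most $C^{r^2}$ choices for $p$. So the number of choices for $p$ is at most $\min\{C^{r^2},x^{2/r^2}\}\leq\exp(C\sqrt{\log x})$. There are $O(\log^2x)$ choices for the rank, the type and the degree of the field.
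\end{proof}

\section{Groups on either side of the bound}\label{sec:examples}

\subsection{A finitely presented ring}

Rings are associative with $1$, and ring homomorphisms preserve $1$. Theorem~\ref{Theo:B} comes from a ring that has no finite-dimensional complex representation, but has a very small representation in every large characteristic.

\begin{theorem}\label{theo:ring}
For every positive integer $d$, there is a finitely presented ring $R$ with the following properties:
\begin{enumerate}
\item there is no homomorphism $R\to\Mat_n(\CC)$ with $n\geq1$, and \label{NoComplex}
\item for every large prime $p$, there is a homomorphism $R\to\Mat_N(\FF_p)$ with $1\leq N\leq C(\log p)^{1/2+1/d}$. \label{SmallModular}
\end{enumerate}
\end{theorem}

The idea is to store the binary digits of an integer in the entries of a matrix, and to read off that integer as a trace. This requires entrywise multiplication, which is not a ring operation. We obtain it by supporting our matrices on a graph in which each edge lies in at most one triangle. The graph is a version of that of Ruzsa and Szemer\'edi~\cite{RuzsaSzemeredi}, based on Behrend's spheres~\cite{Behrend}. It is defined by quadrics, and this lets us describe it with finitely many relations.

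We first define a ring $R_0$. Its principal generators are
$$r,\quad q_a,U_a\ \ (1\leq a\leq2d),\quad E_a,F_a,H_a\ \ (1\leq a\leq d),\quad X,X',Y,Z,Z'.$$
The subscripts of $E$, $F$ and $H$ are read modulo $d$. For vectors of variables $u=(u_1,\ldots,u_d)$ and $v=(v_1,\ldots,v_d)$, and with $|u|^2=\sum u_a^2$, put
\begin{align*}
\alpha(u,v)&=|u+v|^2-r, & \beta(u,v)&=|2u+v|^2-r,\\
\gamma(u,v)&=|2u-v|^2-r, & \gamma'(u,v)&=\gamma(v,u).
\end{align*}
If $\varphi$ is one of these polynomials, then $\varphi*T$ denotes the result of applying $\varphi$ to $T$, where $u_a$ and $v_a$ act as left and right multiplication by $H_a$. A condition $T\in R_0T'$ or $T\in\varphi*R_0$ stands for a new auxiliary generator $T''$ with the relation $T=T''T'$ or $T=\varphi*T''$. The relations of $R_0$ are as follows, where $[S,T]=ST-TS$.
\begin{enumerate}
\item[(R1)] The elements $r$ and $q_a$ commute with all generators, the $H_a$ commute with each other, and $q_1=2$.
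\item[(R2)] $[H_a,E_a]=E_a$, $[H_a,F_a]=-F_a$, $[E_a,F_a]=2H_a$ and $1\in R_0(2H_a-1)$.
\item[(R3)] $U_aE_a=q_aE_aU_a$, $q_aU_aF_a=F_aU_a$ and $U_a-1\in R_0H_a$. Also, if $a<2d$, then $U_a-q_{a+1}\in R_0E_a$.
\item[(R4)] $\alpha*X=\alpha*X'=\beta*Y=\gamma*Z=\gamma'*Z'=0$.
\item[(R5)] $XY-Z\in\gamma*R_0$, $X'Z-Y\in\beta*R_0$ and $YZ'-X'\in\alpha*R_0$.
\end{enumerate}
This is a finite presentation. Put
$$\theta=1+(U_1\cdots U_d)\,X\,(U_{d+1}\cdots U_{2d})\,X'.$$

Fix a scalar value of $r$ in characteristic $0$. Call a triple $(i,j,k)$ of vectors in $\ZZ^d$ a \emph{triangle} if $\alpha(i,j)=\beta(j,k)=\gamma(i,k)=0$. These three numbers are equal when $k=i-j$, and in general
$$\beta(j,k)+\gamma(i,k)-2\alpha(i,j)=2|i-j-k|^2.$$
So $(i,j,k)$ is a triangle if and only if $k=i-j$ and one of the three numbers is zero. In particular, any two vertices of a triangle determine the third.

\begin{lemma}\label{lem:positive}
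The trace of $\theta$ is a positive real number in every nonzero finite-dimensional complex representation $V$ of $R_0$.
\end{lemma}
\begin{proof}
Traces add over composition factors, so we may assume that $V$ is irreducible. Then $r$ and the $q_a$ act as scalars. By (R2) and the representation theory of $\mathfrak{sl}_2$, each $E_a$ is nilpotent, and each $H_a$ is diagonalisable with eigenvalues in $\frac12\ZZ$. Since $1/2$ is not an eigenvalue, all eigenvalues of $H_a$ are integers, and $V$ is spanned by the vectors $E_a^tw$ and $F_a^tw$ with $t\geq0$ and $H_aw=0$.

Suppose that $q_a>0$. By (R3), $U_a$ fixes each such $w$, and so acts as $q_a^{t}$ on the $t$-eigenspace of $H_a$, for every $t\in\ZZ$. If $a<2d$, then $U_a$ acts as $q_{a+1}$ on $\ker E_a\neq0$, and therefore $q_{a+1}>0$. By induction, these conclusions hold for every $a$.

Write $V=\bigoplus_{i\in\ZZ^d}V_i$, where $H_a$ acts on $V_i$ as $i_a$. For an operator $T$ on $V$, let $T_{ij}\colon V_j\to V_i$ be its blocks. Then $(\varphi*T)_{ij}=\varphi(i,j)T_{ij}$. So (R4) says that each of $X,X',Y,Z,Z'$ is supported on the zeros of its polynomial. Similarly, (R5) says that each of the three differences vanishes on the zeros of its polynomial.

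Suppose that $\alpha(i,j)=0$, and let $k=i-j$. As two vertices of a triangle determine the third, only one term survives in each of $(XY)_{ik}$, $(X'Z)_{jk}$ and $(YZ')_{ji}$. Thus
$$X_{ij}Y_{jk}=Z_{ik},\qquad X'_{ji}Z_{ik}=Y_{jk},\qquad Y_{jk}Z'_{ki}=X'_{ji}.$$
It follows that
$$X'_{ji}X_{ij}X'_{ji}=X'_{ji}X_{ij}Y_{jk}Z'_{ki}=X'_{ji}Z_{ik}Z'_{ki}=Y_{jk}Z'_{ki}=X'_{ji},$$
so $X_{ij}X'_{ji}$ is idempotent. If $\alpha(i,j)\neq0$, then this product is zero. Hence
\[
\tr\theta=\dim V+\sum_{i,j}\rank(X_{ij}X'_{ji})\prod_{a=1}^dq_a^{i_a}q_{d+a}^{j_a}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tracezero}
Let $m\geq2$, let $N=4dm^2(2m+1)^d$, and let $p$ be a prime with $N<p\leq2^{m^{2d}}$. There is a homomorphism $R_0\to\Mat_N(\FF_p)$ under which $\theta$ has trace $0$.
\end{lemma}
\begin{proof}
Let $\Omega=\{0,\ldots,m-1\}^d$. The map
$$\nu(i,j)=\sum_{a=1}^d\left(i_am^{a-1}+j_am^{d+a-1}\right)$$
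is a bijection from $\Omega^2$ to $\{0,\ldots,m^{2d}-1\}$. Binary expansion therefore gives a set $\cE\subseteq\Omega^2$ with $\sum_{(i,j)\in\cE}2^{\nu(i,j)}=p-N$. For each integer $r$ with $0\leq r<4dm^2$, let $\cE_r=\{(i,j)\in\cE:|i+j|^2=r\}$. These sets partition $\cE$.

For each such $r$, we define a representation over $\FF_p$ with basis $e_i$, where $i\in\{-m,\ldots,m\}^d$. The generator $r$ acts as this integer, and $q_a$ acts as $2^{m^{a-1}}$. With $\delta_a$ denoting the $a$th unit vector, and with coordinates read modulo $d$, set
$$H_ae_i=i_ae_i,\quad E_ae_i=(m-i_a)e_{i+\delta_a},\quad F_ae_i=(m+i_a)e_{i-\delta_a},\quad U_ae_i=q_a^{i_a}e_i.$$
The equations in (R1)--(R3) are immediate. A square matrix $T$ is a left multiple of $T'$ if and only if $\ker T'\subseteq\ker T$. Since $p>2m+1$, the matrix $2H_a-1$ is invertible, and the kernels of $H_a$ and $E_a$ are spanned by the $e_i$ with $i_a=0$ and $i_a=m$, respectively. As $q_{a+1}=q_a^m$, we can choose the auxiliary generators in (R2) and (R3).

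In terms of matrix units, and summing over $(i,j)\in\cE_r$, set
$$X=\sum e_{i,j},\quad X'=\sum e_{j,i},\quad Y=\sum e_{j,i-j},\quad Z=\sum e_{i,i-j},\quad Z'=\sum e_{i-j,i}.$$
Each $(i,j,i-j)$ here is a triangle, so (R4) holds. On our index set, the four polynomials take integer values of absolute value at most $9dm^2<p$, so reduction modulo $p$ creates no new zeros. If $\gamma(i,k)=0$, then only $j=i-k$ can contribute to $(XY)_{ik}$. So $(XY)_{ik}$ and $Z_{ik}$ are both $1$ if $(i,i-k)\in\cE_r$, and both $0$ otherwise. Dividing the other entries of $XY-Z$ by $\gamma(i,k)$ gives the first auxiliary generator in (R5). The other two are obtained in the same way.

In this representation, $\theta$ has trace $(2m+1)^d+\sum_{(i,j)\in\cE_r}2^{\nu(i,j)}$. The direct sum over all $r$ has dimension $N$, and there $\theta$ has trace $N+(p-N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ring}]
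Obtain $R$ from $R_0$ by adjoining two generators $S$ and $T$, subject only to $\theta=[S,T]$. (They are not required to commute with $r$ or the $q_a$.) Commutators have trace $0$, so (\ref{NoComplex}) follows from Lemma~\ref{lem:positive}.

Given a large prime $p$, let $m$ be least such that $p\leq2^{m^{2d}}$. The integer $N$ of Lemma~\ref{lem:tracezero} then satisfies $N\leq C(\log p)^{1/2+1/d}<p$. Over any field, a square matrix of trace $0$ is a commutator~\cite{AlbertMuckenhoupt}. So the homomorphism of Lemma~\ref{lem:tracezero} extends to $R$, which proves (\ref{SmallModular}).
\end{proof}

\subsection{Finitely presented groups close to the bound}

The Steinberg group $\St_5(R)$ has generators $x_{ij}(r)$, for $r\in R$ and distinct $i,j\in\{1,\ldots,5\}$. With brackets now denoting group commutators, its relations are $x_{ij}(r)x_{ij}(s)=x_{ij}(r+s)$, together with $[x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)$ for $i\neq k$, and $[x_{ij}(r),x_{kl}(s)]=1$ for $j\neq k$ and $i\neq l$. If $R$ is finitely presented, then so is $\St_5(R)$, by Krsti\'c and McCool~\cite{KrsticMcCool}. It then also has property (T), by Ershov and Jaikin-Zapirain~\cite{ErshovJaikin}. The use of the Zariski closure of a root subgroup in the next proof follows Kassabov and Sapir~\cite{KassabovSapir}.

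\begin{lemma}\label{lem:Steinberg}
If a ring $R$ has no homomorphism to $\Mat_n(\CC)$ with $n\geq1$, then $\St_5(R)$ has the FLQ property.
\end{lemma}
\begin{proof}
Fix a finite-dimensional complex representation, and write $y_{ij}(r)$ for the image of $x_{ij}(r)$. Let $A$ be the Zariski closure of $y_{13}(R)$, which is a commutative algebraic group. For $r\in R$, the morphism
$$\lambda_r(g)=[y_{12}(r),[y_{21}(1),g]]$$
sends $y_{13}(s)$ to $y_{13}(rs)$. By density, $\lambda_r$ is an endomorphism of $A$, and $r\mapsto\lambda_r$ is a ring homomorphism. Differentiating makes the Lie algebra of $A$ a complex representation of $R$. This Lie algebra must be zero, so $A$ is finite.

Hence $I=\{s\in R:y_{13}(s)=1\}$ has finite index in $R$. The Steinberg relations show that $I$ is a two-sided ideal and that $y_{ij}(I)=1$ for all $i\neq j$. So the representation factors through $\St_5(R/I)$. A finite ring has stable rank $1$, so injective stability for $K_2$~\cite{vanderKallen} shows that $\St_5(R/I)$ is a central extension of the finite group generated by the elementary matrices over $R/I$. It is also perfect, and so it is finite by Schur's theorem.
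\end{proof}

\noindent\emph{Proof of Theorem~\ref{Theo:B}.}
Choose $d>2/\varepsilon$, let $R$ be as in Theorem~\ref{theo:ring}, and let $G=\St_5(R)$. Then $G$ is finitely presented and has property (T). By Lemma~\ref{lem:Steinberg}, it has the FLQ property.

Let $p$ be a large prime, and take a composition factor of the module in Theorem~\ref{theo:ring}(\ref{SmallModular}). By Wedderburn's theorems, $R$ maps onto $\Mat_n(\FF_{p^f})$ for some $n$ and $f$ with $nf\leq N$. So $G$ maps onto $S_p=\PSL_{5n}(p^f)$, whose order is divisible by $p$ and satisfies
\begin{equation}\label{eq:Sp}
|S_p|\leq p^{25N^2}\leq p^{C(\log p)^{1+2/d}}.
\end{equation}
The simple groups $S_p$ are pairwise nonisomorphic, so $G$ maps onto the direct product of any finite set of them. Lemma~\ref{lem:products}, with $s_p=|S_p|$ and $D=C(\log\log x)^{1+2/d}$, gives $Q_G(x)\geq x^{1/(4D)}$ for large $x$. As $2/d<\varepsilon$, the result follows. \qed

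\subsection{Finitely generated groups}

Let $\cT$ be a set of groups $\PSL_n(p)$, with $n\geq5$ and $p$ prime. Let $Q_\cT(x)$ count the integers up to $x$ that are orders of direct products of distinct members of $\cT$, including the empty product. Suppose that $\cT$ is infinite, but has only finitely many members for each $n$. Kassabov and Nikolov~\cite{KassabovNikolov} proved that $\prod_{S\in\cT}S$ is then the profinite completion of a finitely generated group $G$. For this group, $Q_G=Q_\cT$.

\medskip

\noindent\emph{Proof of Theorem~\ref{Theo:C}.}
For (\ref{AllTypes}), start with $\cT$ empty, so that $Q_\cT=1\leq f$. At stage $n=5,6,\ldots$, run through the primes $p$ in increasing order. Add $\PSL_n(p)$ to $\cT$ if this preserves the inequality $Q_\cT\leq f$ on $[1,\infty)$, and otherwise end the stage. The stage does end, for otherwise $f(x)$ would always be at least the number of primes up to $x^{1/n^2}$.

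Let $S$ be the group rejected at stage $n$. Adding $S$ would at most double $Q_\cT$, and would not change it below $|S|$. So there is some $x_n\geq|S|>2^n$ with $Q_\cT(x_n)>f(x_n)/2$, and later stages preserve this inequality. The final set $\cT$ satisfies $Q_\cT\leq f$, and it is infinite because $f$ tends to infinity. The theorem of Kassabov and Nikolov gives the required group.

For (\ref{StrictTypes}), let $\cT$ consist of the groups $S_p=\PSL_{n_p}(p)$, where $p$ is an odd prime and $n_p=5\lceil\sqrt{g(\log p)}\,\rceil$. Then $n_p$ tends to infinity, and
$$p^{g(\log p)}\leq|S_p|\leq p^{100g(\log p)}.$$
The hypothesis on $g$ implies that it grows at most polynomially. So Lemma~\ref{lem:products} applies with $D=100g(2\log\log x)$, and gives the lower bound. For the upper bound, put $\sigma=2/g(\frac12\log\log x)$. If $p>\sqrt{\log x}$, then $|S_p|^{-\sigma}\leq p^{-2}$. Hence, for large $x$,
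$$Q_\cT(x)\leq x^\sigma\prod_p\left(1+|S_p|^{-\sigma}\right)\leq x^\sigma\,2^{\sqrt{\log x}}\prod_p\left(1+p^{-2}\right)\leq x^{2\sigma}.$$
Since $g(2u)/g(u)$ is bounded, both $D$ and $1/\sigma$ are within a constant factor of $g(\log\log x)$. \qed

\begin{remark}
We comment on the sharpness of our results.
\begin{enumerate}
\item Taking $g(u)=1+\log u$ in Theorem~\ref{Theo:C} gives a finitely generated group with $\log Q_G(x)\asymp\log x/\log\log\log x$. By Theorem~\ref{Theo:A}, no finitely presented group has this growth. So the orders of the finite quotients of a group can by themselves show that it is not finitely presented.
\item By (\ref{eq:Sp}), the group in the proof of Theorem~\ref{Theo:B} has at least $\exp\left((\log x)^{d/(2d+2)}/C\right)$ nonisomorphic simple quotients of order at most $x$, for large $x$. So the exponent $1/2$ in Corollary~\ref{cor:simple} is also best possible.
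\item Theorems~\ref{Theo:A} and~\ref{Theo:B} place the lower end of the gap at $x^{1/(\log\log x)^{1+o(1)}}$, but do not determine the $o(1)$. Our factor $\log\log\log x$ comes from estimates of the shape $k^{Ck}$, such as the one for the number of subgroups of index $k$.
\end{enumerate}
\end{remark}

We end with two questions that we have not been able to settle.

\begin{question}
Does every finitely presented group $G$ with the FLQ property satisfy $Q_G(x)\leq x^{C/\log\log x}$ for large $x$? Is this order of growth attained?
\end{question}

\begin{question}
Which growth types below the gap occur for finitely presented groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{AlbertMuckenhoupt} A. A. Albert and B. Muckenhoupt, On matrices of trace zero, \emph{Michigan Math. J.} \textbf{4} (1957), 1--3.

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{32} (1946), 331--332.

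\bibitem{BELS} M. R. Bridson, D. M. Evans, M. W. Liebeck and D. Segal, Algorithms determining finite simple images of finitely presented groups, \emph{Invent. Math.} \textbf{218} (2019), 623--648.

\bibitem{CollinsJordan} M. J. Collins, On Jordan's theorem for complex linear groups, \emph{J. Group Theory} \textbf{10} (2007), 411--423.

\bibitem{CollinsPrimitive} M. J. Collins, Bounds for finite primitive complex linear groups, \emph{J. Algebra} \textbf{319} (2008), 759--776.

\bibitem{CollinsModular} M. J. Collins, Modular analogues of Jordan's theorem for finite linear groups, \emph{J. Reine Angew. Math.} \textbf{624} (2008), 143--171.

\bibitem{CVY} M. Conder, G. Verret and D. Young, Density of quotient orders in groups and applications to locally-transitive graphs, arXiv:2410.17828.

\bibitem{DKS} C. D'Andrea, T. Krick and M. Sombra, Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013), 549--627; arXiv:1103.4561.

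\bibitem{ElliottSchost} J. Elliott and \'E. Schost, Primes of bad reduction for systems of polynomial equations, arXiv:2603.02279.

\bibitem{ErshovJaikin} M. Ershov and A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} \textbf{179} (2010), 303--347.

\bibitem{Green} J. A. Green, On the number of automorphisms of a finite group, \emph{Proc. Roy. Soc. London Ser. A} \textbf{237} (1956), 574--581.

\bibitem{vanderKallen} W. van der Kallen, Injective stability for $K_2$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{9} (1976), 507--531.

\bibitem{KassabovNikolov} M. Kassabov and N. Nikolov, Cartesian products as profinite completions, \emph{Int. Math. Res. Not.} (2006); arXiv:math/0602446.

\bibitem{KassabovSapir} M. Kassabov and M. Sapir, Nonlinearity of matrix groups, \emph{J. Topol. Anal.} \textbf{1} (2009), 251--260.

\bibitem{Koiran} P. Koiran, Hilbert's Nullstellensatz is in the polynomial hierarchy, \emph{J. Complexity} \textbf{12} (1996), 273--286.

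\bibitem{KozmaLubotzky} G. Kozma and A. Lubotzky, Linear representations of random groups, arXiv:1810.01529.

\bibitem{KrsticMcCool} S. Krsti\'c and J. McCool, Presenting $\GL_n(k\langle T\rangle)$, \emph{J. Pure Appl. Algebra} \textbf{141} (1999), 175--183.

\bibitem{LandazuriSeitz} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974), 418--443.

\bibitem{Larsen} M. Larsen, How often is $84(g-1)$ achieved?, \emph{Israel J. Math.} \textbf{126} (2001), 1--16.

\bibitem{LarsenPink} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 1105--1158.

\bibitem{LubSegal} A. Lubotzky and D. Segal, \emph{Subgroup Growth}, Birkh\"auser, Basel, 2003.

\bibitem{Pyber} L. Pyber, Enumerating finite groups of given order, \emph{Ann. of Math.} \textbf{137} (1993), 203--220.

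\bibitem{RuzsaSzemeredi} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978, 939--945.

\bibitem{Young} D. Young, Quotient order density of ordinary triangle groups, arXiv:2408.02264.

\end{thebibliography}

\end{document}
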